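\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\lbr{[\![}
\def\rbr{]\!]}
\def\Q{{\mathbb Q}}
\def\L{{\mathbb L}}
\def\cL{{\mathcal L}}
\def\map{\mathrm{map}}
\def\Der{\mathrm{Der}}
\def\Rel{\mathrm{Rel}}
\def\Hom{\mathrm{Hom}}
\def\ad{\mathrm{ad}}

\begin{document}

\title[Whitehead Products and the Evaluation Map]
{Whitehead Products in Function Spaces: A Proof via the Evaluation Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Whitehead product, function space, Quillen model, derivation,
evaluation map}
\subjclass[2020]{55P62, 55Q15}

\begin{abstract}
Lupton and Smith expressed the rational Whitehead product of any
component of a free or based function space in terms of derivations
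of Quillen minimal models. We give a short proof of their theorem.
Applying Quillen's functor to the evaluation map factors their
isomorphism into maps each of which visibly preserves products. The
proof uses neither a model of the function space nor a model of the
adjoint of a Whitehead product. We also correct a sign in the formula.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $X$ and $Y$ are simply connected CW complexes, $X$ is finite,
and $f\colon X\to Y$ is a based map with Quillen minimal model
$\cL_f\colon\cL_X\to\cL_Y$. Write $\map(X,Y;f)$ and $\map_*(X,Y;f)$
for the components of $f$ in the free and the based function space.
For $p\geq2$, Lupton and Smith \cite{LS2} constructed homomorphisms
\begin{align*}
\Phi'&\colon\pi_p(\map(X,Y;f))\to H_p(\Rel(\ad_{\cL_f})),\\
\Psi'&\colon\pi_p(\map_*(X,Y;f))\to H_p(\Der(\cL_X,\cL_Y;\cL_f))
\end{align*}
that become isomorphisms after rationalization. Their main theorem in
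\cite[Ths.~5.3, 5.4]{LS} says that these maps carry the Whitehead
product to an explicit pairing of derivations. Our purpose is to give
a short proof of that theorem.

The idea is the following. Let $S$ be the universal cover of the
function space component. Quillen's functor $\lambda$, applied to the
projections of $S\times X$ and to the evaluation map $S\times X\to Y$,
gives
$$\lambda S\times\lambda X\xleftarrow{\ \simeq\ }\lambda(S\times X)
\longrightarrow\lambda Y.$$
On the left, $\lambda S$ commutes with $\lambda X$. For elements that
commute with the image of $\cL_X$, the pairing of derivations reduces
to the Lie bracket, and the Lie bracket of $\lambda S$ gives the
Whitehead product of $S$. The pairing is natural and invariant under
quasi-isomorphisms, so this identification passes from left to right.

Section~\ref{sec:algebra} defines the pairing by a single formula for
the free and based cases. We show that it is the boundary of a simpler
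operation, and hence passes to homology. Section~\ref{sec:product}
treats the Quillen model of the product of a wedge of spheres with $X$.
There we deduce the Jacobi identity and compare our formula with that
of \cite{LS}, in which one sign has to be changed
(Remark~\ref{rem:sign}). Section~\ref{sec:main} proves the main result,
Theorem~\ref{thm:main}. Its central step,
Proposition~\ref{prop:mult}, needs only Section~\ref{sec:algebra} and
Quillen's description of the homology of $\lambda$. The rest of that
section identifies our map with $\Phi'$ or $\Psi'$ and reproves the
additive isomorphism, which \cite{LS} takes from \cite{LS2}.

No result of \cite{LS} or \cite{LS2} is used in the proofs. We rely on
Quillen's theory \cite{Q}, in the form stated in
Section~\ref{sec:main}, on the elementary homotopy theory of
differential graded (DG) Lie algebras \cite{FHT,Tan}, and on the
localization theorem for function spaces \cite{HMR}. References to
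\cite{LS} are to its arXiv version.

\begin{remark}
Two kinds of argument have been used to compute these products. The
first constructs a model for the adjoint
$S^{p+q-1}\times X\to(S^p\vee S^q)\times X\to Y$ of a Whitehead
product, which involves gluing algebraic homotopies. This is the method
of \cite{LS} and, for Sullivan models, of Naito \cite{Nai}. The second
reads the product off a model of the whole function space. Buijs and
Murillo \cite{BM1} do so with the Haefliger--Brown--Szczarba model
\cite{Hae,BS}. Lie and $L_\infty$ models are given by Buijs, F\'elix
and Murillo \cite{BFM1,BFM2,BFM3}, Lazarev \cite{Laz}, Berglund
\cite{Ber} and, most recently, Campos and Fuentes \cite{CF}. These
results give much more than the Whitehead product. They rest on the
model of \cite{Hae,BS} or on the theory of Maurer--Cartan spaces, and
expressing them through a minimal model of $X$ takes a further step,
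such as homotopy transfer \cite{BFM2,BG}. The proof given here needs
none of these constructions.

Several of its ingredients are known. The pairing is that of \cite{LS},
and our way of writing it is the Lie analogue of the bracket in
\cite{BM1}; see also \cite{BFM2}. Adjoining a Maurer--Cartan generator
is a device from the theory of models of disconnected spaces
\cite{BM2,LM}. Lemma~\ref{lem:product} is due to Lupton and Smith
\cite{LS2}, after Tanr\'e \cite[VII.1]{Tan}, and they use the
projection that appears there in \cite[Lem.~5.2]{LS}. The study of
function spaces through the evaluation map goes back to Thom
\cite{Thom} and Haefliger \cite{Hae}. What we add is the factorization
\eqref{eq:Xi}, which reduces the theorem to the case of commuting
subalgebras.
\end{remark}

\section{A Pairing on Complexes of Derivations}\label{sec:algebra}

We work over $\Q$, with $\mathbb Z$-gradings and differentials of
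degree $-1$. For a homogeneous linear map $g$ between chain complexes,
put $Dg=dg-(-1)^{|g|}gd$. Fix a free DG Lie algebra $L=\L(V;d)$ with
$V$ in positive degrees. A DG Lie algebra \emph{under $L$} is a DG Lie
algebra $K$ together with a map $\psi\colon L\to K$. The complex
$(\Der(L,K;\psi),D)$ consists, in degree $p$, of the linear maps
$\theta\colon L\to K$ of degree $p$ with
$$\theta[y,z]=[\theta y,\psi z]+(-1)^{p|y|}[\psi y,\theta z].$$
Put $\ad_\psi(\chi)(y)=[\chi,\psi y]$ for $\chi\in K$. The mapping cone
of $\ad_\psi$ is
$$\Rel_p(\ad_\psi)=K_{p-1}\oplus\Der_p(L,K;\psi),\qquad
\delta(\chi,\theta)=(-d\chi,\ \ad_\psi(\chi)+D\theta).$$

This cone is itself a complex of derivations. Let $L_+=\L(V,x)$ with
$|x|=-1$ and
$$d_+x=-\tfrac12[x,x],\qquad d_+y=dy-[x,y]\quad(y\in L).$$
Then $d_+^2=0$, because $[[x,x],x]=0$ and
$[x,[x,y]]=\frac12[[x,x],y]$. Extend $\psi$ to a DG Lie algebra map
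$L_+\to K$ by $\psi(x)=0$. A derivation $\zeta\in\Der_p(L_+,K;\psi)$
amounts to an element $a=\zeta(x)\in K_{p-1}$ and a derivation
$\theta=\zeta|_L$, and
\begin{equation}\label{eq:D}
(D\zeta)(x)=da,\qquad (D\zeta)|_L=D\theta+(-1)^p\ad_\psi(a).
\end{equation}
Hence $\zeta\mapsto((-1)^pa,\theta)$ identifies $\Der(L_+,K;\psi)$ with
$\Rel(\ad_\psi)$.

To handle free and based maps together, we use \emph{pairs} $(K,N)$,
where $K$ is a DG Lie algebra under $L$ and $N\subseteq K$ is any DG Lie
subalgebra. Define the subcomplex
$$R(K,N)=\{\zeta\in\Der(L_+,K;\psi)\mid\zeta(x)\in N\}.$$
Thus $R(K,K)=\Rel(\ad_\psi)$ and $R(K,0)=\Der(L,K;\psi)$. A \emph{map of
pairs} is a DG Lie algebra map $K\to K'$ under $L$ that carries $N$
into $N'$. It is an \emph{equivalence} if $K\to K'$ and $N\to N'$ are
both quasi-isomorphisms.

Let $\zeta,\zeta'\in R(K,N)$ have degrees $p,q$. There is a unique
linear map $\beta=\zeta\cdot\zeta'\colon L_+\to K$ of degree $p+q$ that
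vanishes on $V\oplus\Q x$ and satisfies
\begin{equation}\label{eq:dot}
\begin{aligned}
\beta[y,z]={}&[\beta y,\psi z]+(-1)^{(p+q)|y|}[\psi y,\beta z]\\
&+(-1)^{q|y|}[\zeta y,\zeta'z]+(-1)^{p(q+|y|)}[\zeta'y,\zeta z].
\end{aligned}
\end{equation}
On an iterated bracket of generators, $\beta$ is the signed sum of all
ways to apply $\zeta$ to one letter, $\zeta'$ to another and $\psi$ to
the rest. For its existence, let $C$ be the graded commutative algebra
generated by $e,e'$ of degrees $-p,-q$, subject to $e^2=e'^2=0$. Extend
$u\mapsto1\otimes\psi u+e\otimes\zeta u+e'\otimes\zeta'u$ from the
generators to a map of graded Lie algebras $L_+\to C\otimes K$, and take
$\beta$ to be the coefficient of $e'e$. By uniqueness,
$\zeta\cdot\zeta'$ is bilinear and equals $(-1)^{pq}\zeta'\cdot\zeta$.

Define $\lbr\zeta,\zeta'\rbr$ to be the derivation of degree $p+q-1$
given on generators by
\begin{equation}\label{eq:pairing}
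\lbr\zeta,\zeta'\rbr(u)=(-1)^{p+q}(\zeta\cdot\zeta')(d_+u),
\qquad u\in V\oplus\Q x.
\end{equation}
With $a=\zeta(x)$, $b=\zeta'(x)$ and $v\in V$, the rule \eqref{eq:dot}
turns this into
\begin{equation}\label{eq:explicit}
\begin{aligned}
\lbr\zeta,\zeta'\rbr(x)&=(-1)^{p-1}[a,b],\\
\lbr\zeta,\zeta'\rbr(v)&=(-1)^{p-1}[a,\zeta'v]
-(-1)^{q(p+1)}[b,\zeta v]+(-1)^{p+q}(\zeta\cdot\zeta')(dv).
\end{aligned}
\end{equation}
The first line shows that $\lbr\zeta,\zeta'\rbr\in R(K,N)$. In the
coordinates of $\Rel(\ad_\psi)$, it says that the first entry of
$\lbr(\chi,\theta),(\chi',\theta')\rbr$ is $(-1)^p[\chi,\chi']$.

\begin{proposition}\label{prop:leibniz}
We have $D\lbr\zeta,\zeta'\rbr=-\lbr D\zeta,\zeta'\rbr
-(-1)^p\lbr\zeta,D\zeta'\rbr$. Hence $\lbr\,,\,\rbr$ induces a bilinear
pairing $[\,,\,]_w$ on $H_*(R(K,N))$.
\end{proposition}

\begin{proof}
Write $\mu$ for the bracket of $L_+$ or of $K$, and use the Koszul sign
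rule for tensor products of maps. For a linear map $g\colon L_+\to K$,
set
$$\Delta g=g\mu-\mu(g\otimes\psi+\psi\otimes g)\colon
L_+\otimes L_+\to K.$$
The kernel of $\Delta$ consists of the derivations, and $\Delta$
commutes with $D$ because $\mu$ and $\psi$ are chain maps. Equation
\eqref{eq:dot} reads
$\Delta(\zeta\cdot\zeta')=\mu(\zeta\otimes\zeta'
+(-1)^{pq}\zeta'\otimes\zeta)$. Applying $D$ to it shows that $\Delta$
kills the right-hand side of
\begin{equation}\label{eq:boundary}
\lbr\zeta,\zeta'\rbr=(D\zeta)\cdot\zeta'+(-1)^p\zeta\cdot(D\zeta')
-D(\zeta\cdot\zeta').
\end{equation}
Both sides are therefore derivations. They agree on generators by
\eqref{eq:pairing}, so \eqref{eq:boundary} holds. The asserted identity
follows from \eqref{eq:boundary} and $D^2=0$.
\end{proof}

For $a\in N_{p-1}$, let $j(a)\in R_p(K,N)$ be the derivation that sends
$x$ to $a$ and vanishes on $L$.

\begin{lemma}\label{lem:basic}
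\begin{itemize}
\item[(a)] A map of pairs $\varphi$ induces, by composition, a chain map
$\varphi_*$ that preserves $\lbr\,,\,\rbr$.
\item[(b)] If $\varphi$ is an equivalence, then $\varphi_*$ is a
quasi-isomorphism.
\item[(c)] If $[N,\psi L]=0$, then for $a,b\in N$ we have
$$Dj(a)=j(da)\qquad\text{and}\qquad
\lbr j(a),j(b)\rbr=(-1)^{|a|}j[a,b].$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear from the definitions. Part (c) is read off from
\eqref{eq:D} and \eqref{eq:explicit}, since $j(a)\cdot j(b)$ vanishes
on $L$. For (b), evaluation at $x$ maps $R(K,N)$ onto a shift of $N$
with kernel $\Der(L,K;\psi)$, so it is enough to treat this kernel. The
subalgebras $L(n)=\L(V_{\leq n})$ are closed under $d$. Restriction
maps $\Der(L(n),K;\psi)$ onto $\Der(L(n-1),K;\psi)$ with kernel
$\Hom(V_n,K)$, whose differential is that of $K$. The five lemma and
induction prove the claim for each $L(n)$. The claim for $L$ follows by
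passing to the limit of this tower of surjections.
\end{proof}

\section{The Quillen Model of a Product}\label{sec:product}

Given integers $p_1,\dots,p_n$, let $W$ have a basis $a_1,\dots,a_n$
with $|a_i|=p_i-1$, and let $S_iV$ be a copy of $V$ with degrees raised
by $p_i$. Following \cite{LS2}, put
$$L(a_1,\dots,a_n)=\L(V,W,S_1V,\dots,S_nV),$$
regarded as lying under $L$ by inclusion. Let $\zeta_i$ be the
derivation from $L_+$ to this algebra with $\zeta_i(x)=a_i$ and
$\zeta_i(v)=S_iv$. Extend $d$ to a derivation $\partial$ by
$$\partial a_i=0,\qquad
\partial S_iv=(-1)^{p_i-1}[a_i,v]+(-1)^{p_i}\zeta_i(dv).$$
These equations say that $\partial\zeta_i=(-1)^{p_i}\zeta_id_+$ on
generators, and hence on all of $L_+$. It follows that $\partial^2=0$
and that each $\zeta_i$ is a cycle. By construction, these cycles are
universal:
\begin{itemize}
\item[(U)] Maps of pairs
$\varphi\colon(L(a_1,\dots,a_n),\L(W))\to(K,N)$ correspond bijectively,
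by $\varphi\mapsto(\varphi\zeta_i)_i$, to $n$-tuples of cycles of
degrees $p_1,\dots,p_n$ in $R(K,N)$.
\end{itemize}
In particular the cycles $j(a_i)$ of the pair $(\L(W)\times L,\L(W))$
correspond to a map
$$\rho\colon L(a_1,\dots,a_n)\to\L(W)\times L,$$
which is the identity on $\L(W)$ and on $L$ and kills each $S_iV$.

\begin{lemma}\label{lem:product}
The map $\rho$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Both algebras project onto $L$, so we may compare the kernels. Put
$U=\bigoplus_iS_iV$. By Lazard elimination, the kernel on the left is
the free Lie algebra on $P=T(V)\otimes(W\oplus U)$, where the
enveloping algebra $T(V)$ of $L$ acts by iterated brackets. (Indeed,
the semidirect product $\L(P)\rtimes\L(V)$ has the universal property
of $\L(V,W,U)$.) Write
$$P=W\oplus P'\oplus P'',\qquad P'=T^+(V)\otimes W,\qquad
P''=T(V)\otimes U.$$
Since $\zeta_i(L)\subseteq P''$, both $P'$ and $P'\oplus P''$ are
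subcomplexes. The component of $\partial$ from $P''$ to $P'$ is
$u\otimes S_iv\mapsto\pm uv\otimes a_i$, which is bijective. So
$P'\oplus P''$ is acyclic, and the projection $P\to W$ is a
quasi-isomorphism. Over $\Q$ the functor $\L$ preserves
quasi-isomorphisms, being a natural retract of the tensor algebra. Thus
$\L(P)\to\L(W)$, which is the map of kernels, is a quasi-isomorphism.
\end{proof}

As in \cite{LS}, a \emph{Whitehead product} is a bilinear pairing of
degree $-1$ such that, for $\alpha,\beta,\gamma$ with $|\alpha|=p$ and
$|\beta|=q$,
\begin{align*}
[\alpha,\beta]_w&=(-1)^{pq}[\beta,\alpha]_w,\\
[\alpha,[\beta,\gamma]_w]_w&=(-1)^{p+1}[[\alpha,\beta]_w,\gamma]_w
+(-1)^{(p+1)(q+1)}[\beta,[\alpha,\gamma]_w]_w.
\end{align*}

\begin{theorem}\label{thm:algebra}
For every pair $(K,N)$, the pairing $[\,,\,]_w$ on $H_*(R(K,N))$ is a
Whitehead product. This applies in particular to $H_*(\Rel(\ad_\psi))$
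and $H_*(\Der(L,K;\psi))$.
\end{theorem}

\begin{proof}
The first identity already holds for $\zeta\cdot\zeta'$. By (U) and
Lemma~\ref{lem:basic}(a), it suffices to prove the second for the
classes of $\zeta_1,\zeta_2,\zeta_3$. By Lemmas~\ref{lem:product} and
\ref{lem:basic}(b), we may check it after applying $\rho$, which sends
$\zeta_i$ to $j(a_i)$. By Lemma~\ref{lem:basic}(c), it then becomes the
Jacobi identity of $\L(W)$.
\end{proof}

\begin{remark}\label{rem:sign}
We compare \eqref{eq:pairing} with the definition in \cite{LS}. Take two
generators $a,b$ of degrees $p-1,q-1$, with universal cycles
$\zeta_a,\zeta_b$. Let $\Theta_a,\Theta_b$ be the derivations of
$L(a,b)$ that send $v\in V$ to $S_av$, $S_bv$ respectively and kill the
other generators. They commute in the graded sense. On $L$ we have
$\Theta_a\Theta_b=\zeta_a\cdot\zeta_b$, since both sides vanish on $V$
and satisfy \eqref{eq:dot}. Therefore
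\begin{align*}
(-1)^p[\Theta_a,D\Theta_b](v)
&=(-1)^{p+q-1}\Theta_a[b,v]+(-1)^{q(p+1)}\Theta_b(\partial S_av)\\
&=-(-1)^{q(p+1)}[b,S_av]+(-1)^{p-1}[a,S_bv]
+(-1)^{p+q}\Theta_a\Theta_b(dv).
\end{align*}
By \eqref{eq:explicit}, this says that in the mapping cone
$$\lbr\zeta_a,\zeta_b\rbr=
\big((-1)^q[a,b],\ (-1)^p[\Theta_a,D\Theta_b]|_L\big).$$
By (U), the product of any two cycles is the image of this element.

This is the definition in \cite[\S3]{LS}, except that the second entry
there has the sign $(-1)^{p+1}$. The change is necessary. Since the
element above is a cycle, the one with the opposite second entry has
differential $(0,2(-1)^q\ad_\psi[a,b])$, which is nonzero whenever
$V\neq0$. In the based case the first entry is absent and the two
pairings differ by an overall sign. There one may equally keep the
formula of \cite{LS} and replace $\Psi'$ by $-\Psi'$.
\end{remark}

\section{Whitehead Products and the Evaluation Map}\label{sec:main}

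We now turn to topology. Quillen's results take the following form.

\begin{theorem}[{\cite[Ths.~I, II]{Q}}]\label{thm:quillen}
There is a functor $\lambda$ from simply connected based spaces to
positively graded DG Lie algebras, with $\lambda(*)=0$ and the following
properties.
\begin{itemize}
\item[(a)] There are natural isomorphisms
$\tau\colon\pi_p(Z)\otimes\Q\to H_{p-1}(\lambda Z)$ with
$$\tau[\alpha,\beta]_w=(-1)^{p-1}[\tau\alpha,\tau\beta]
\qquad\text{for }|\alpha|=p.$$
\item[(b)] The functor $\lambda$ induces an equivalence of homotopy
theories when rational equivalences and quasi-isomorphisms are inverted.
It is derived from a chain of Quillen equivalences of model categories.
\end{itemize}
\end{theorem}

The sign in (a) is the one used in \cite{LS}; replacing $\tau$ by
$-\tau$ gives the other common convention. Part (b) is needed only for
Lemma~\ref{lem:bijective}. We take Quillen models with respect to
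$\lambda$; see \cite{Maj} for their agreement with the models obtained
from Sullivan's forms.

Let $f\colon X\to Y$ be as in the Introduction. Choose minimal models
$m_X\colon\cL_X\to\lambda X$ and $m_Y\colon\cL_Y\to\lambda Y$, and take
$L=\cL_X=\L(V;d)$. Here $V$ is finite dimensional. A based map $X\to Z$
places $\lambda Z$ under $L$. Write $\Lambda=\Lambda(t,dt)$. The model
$\cL_f$ comes with a homotopy $h\colon L\to\Lambda\otimes\lambda Y$ from
$m_Y\cL_f$ to $\lambda(f)m_X$, and so we have quasi-isomorphisms under
$L$
$$\cL_Y\xrightarrow{\ m_Y\ }\lambda Y\xleftarrow{\ t=0\ }
\Lambda\otimes\lambda Y\xrightarrow{\ t=1\ }\lambda Y.$$
In the free case put $M=\map(X,Y;f)$ and $B=Y$. In the based case put
$M=\map_*(X,Y;f)$ and $B=*$. By Lemma~\ref{lem:basic}, these
quasi-isomorphisms identify $H_*(R(\lambda Y,\lambda B))$, together with
its product, with $H_*(\Rel(\ad_{\cL_f}))$ in the free case and with
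$H_*(\Der(\cL_X,\cL_Y;\cL_f))$ in the based case.

Let $S\to M$ be a universal cover. (Any based fibration with $S$ simply
connected that is bijective on $\pi_{\geq2}$ will do.) Its adjoint
$G\colon S\times X\to Y$ restricts to $f$ on $X$ and carries $S\times*$
into $B$. As $\lambda S$ is a retract of $\lambda(S\times X)$, we obtain
maps of pairs
$$(\lambda S\times\lambda X,\ \lambda S)\xleftarrow{\ \sigma\ }
(\lambda(S\times X),\ \lambda S)\xrightarrow{\ \lambda G\ }
(\lambda Y,\ \lambda B),$$
where $\sigma$ is induced by the two projections. The map $\sigma$ is an
equivalence by Theorem~\ref{thm:quillen}(a). In the left-hand pair,
$\lambda S$ commutes with the image of $L$. So, for $p\geq2$,
Lemma~\ref{lem:basic} allows us to define $\Xi$ as the composite
\begin{equation}\label{eq:Xi}
\begin{aligned}
\pi_p(M)\cong\pi_p(S)&\xrightarrow{\ \tau\ }H_{p-1}(\lambda S)
\xrightarrow{\ j_*\ }H_p(R(\lambda S\times\lambda X,\lambda S))\\
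&\xrightarrow{\ \sigma_*^{-1}\ }H_p(R(\lambda(S\times X),\lambda S))
\xrightarrow{\ (\lambda G)_*\ }H_p(R(\lambda Y,\lambda B)).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:mult}
The map $\Xi$ is a homomorphism and preserves Whitehead products.
\end{proposition}

\begin{proof}
Every arrow in \eqref{eq:Xi} is additive. The first preserves Whitehead
products by naturality, and the last two do so by
Lemma~\ref{lem:basic}(a). Finally, Theorem~\ref{thm:quillen}(a) and
Lemma~\ref{lem:basic}(c) give
$$j_*\tau[\alpha,\beta]_w=(-1)^{p-1}j_*[\tau\alpha,\tau\beta]
=[j_*\tau\alpha,j_*\tau\beta]_w.\qedhere$$
\end{proof}

We next recall the maps of Lupton and Smith. Let $|a|=p-1$, and let
$\kappa\colon\L(a)\to\lambda S^p$ be a quasi-isomorphism sending $a$ to
a representative of $\tau(\iota)$, where $\iota$ is the identity class
of $S^p$. The quasi-isomorphism
$\sigma\colon\lambda(S^p\times X)\to\lambda S^p\times\lambda X$ is
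surjective, since its image contains both factors. The lifting lemma
therefore extends $\kappa$ and $m_X$ to a map
$$m\colon L(a)\to\lambda(S^p\times X)\qquad\text{with}\qquad
\sigma m=(\kappa\times m_X)\rho.$$
By Lemma~\ref{lem:product}, $m$ is a quasi-isomorphism. This is how
$L(a)$ models $S^p\times X$.

Let $A\colon S^p\times X\to Y$ be the adjoint of a representative of
$\alpha\in\pi_p(M)$. A Quillen minimal model of $A$ is a map
$\cL_A\colon L(a)\to\cL_Y$ extending $\cL_f$, with a homotopy from
$m_Y\cL_A$ to $\lambda(A)m$ that extends $h$. In the based case, the map
and the homotopy are both taken to vanish on $a$. Lupton and Smith
assign to $\alpha$ the class of $\cL_A\zeta_a$. Explicitly, with
$\theta=\cL_A\zeta_a|_L$,
\begin{equation}\label{eq:LS}
\Phi'(\alpha)=\big\langle((-1)^p\cL_A(a),\theta)\big\rangle,\qquad
\Psi'(\alpha)=\langle\theta\rangle.
\end{equation}

\begin{lemma}\label{lem:agree}
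We have $\Xi(\alpha)=\langle\lambda(A)m\zeta_a\rangle$. Consequently
$\Xi=\Phi'$ in the free case and $\Xi=\Psi'$ in the based case.
\end{lemma}

\begin{proof}
Lift the representative of $\alpha$ to a based map $s\colon S^p\to S$,
so that $A=G(s\times1)$. Since $\tau$, $j$ and $\sigma$ are natural in
$S$, we have $\Xi(\alpha)=(\lambda A)_*\sigma_*^{-1}j_*\tau(\iota)$.
Now $\sigma m\zeta_a=j(\kappa a)$ represents $j_*\tau(\iota)$, which
proves the formula. The homotopy from $m_Y\cL_A$ to $\lambda(A)m$
carries $\zeta_a$ to a cycle of
$R(\Lambda\otimes\lambda Y,\Lambda\otimes\lambda B)$ whose two ends are
$m_Y\cL_A\zeta_a$ and $\lambda(A)m\zeta_a$. So $\Xi(\alpha)$ is
identified with $\langle\cL_A\zeta_a\rangle$.
\end{proof}

Only the additive statement remains. It was first proved in \cite{LS2},
and we derive it here from two standard consequences of
Theorem~\ref{thm:quillen}(b). First, $\lambda$ preserves homotopy
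coproducts, so the free product of free models of two complexes is a
model of their wedge. Second, $\lambda$ induces weak equivalences on
derived mapping spaces into rational targets \cite[\S5]{DK}. Taking
$\pi_0$ of the homotopy fibre of a restriction map gives the form that
we use:
\begin{itemize}
\item[(Q)] Let $T\subseteq Z$ be a pair of simply connected based CW
complexes. Let $E\subseteq F$ be positively graded free DG Lie algebras,
with $F$ obtained from $E$ by adjoining generators, and let
$F\to\lambda Z$ and $E\to\lambda T$ be compatible quasi-isomorphisms.
Let $g\colon T\to Y$ be a based map into a simply connected rational
space. Then $\lambda$ induces a bijection from the extensions of $g$
over $Z$, up to homotopy rel $T$, to the extensions of
$E\to\lambda T\to\lambda Y$ over $F$, up to homotopy rel $E$.
\end{itemize}
Here a homotopy rel $E$ is a map $F\to\Lambda\otimes\lambda Y$ that is
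constant on $E$.

\begin{lemma}\label{lem:bijective}
The rationalization of $\Xi$ is bijective for $p\geq2$.
\end{lemma}

\begin{proof}
The formula of Lemma~\ref{lem:agree} is natural in $Y$. Replacing $Y$ by
$Y_\Q$ leaves the target of $\Xi$ unchanged, by
Lemma~\ref{lem:basic}(b). Since $X$ is finite, it replaces $\pi_p(M)$ by
$\pi_p(M)\otimes\Q$ \cite[Th.~II.3.11]{HMR}. So we may assume that $Y$
is rational.

Apply (Q) to $m\colon L(a)\to\lambda(S^p\times X)$. In the free case
take $T=X$, $E=L$ and $g=f$. In the based case take $T=S^p\vee X$,
$E=\L(a,V)$ and $g=(*\mid f)$. In both cases the homotopy classes of
extensions of $g$ form $\pi_p(M)$. By (U), the algebraic extensions are
the $p$-cycles of $R=R(\lambda Y,\lambda B)$, and the homotopies are the
$p$-cycles of
$$R(\Lambda\otimes\lambda Y,\Lambda\otimes\lambda B)=\Lambda\otimes R.$$
Here $L$ maps to $\Lambda\otimes\lambda Y$ by constants, and the
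equality holds because $V$ is finite dimensional.

Two cycles $z_0,z_1$ of $R$ are the ends of a cycle of
$\Lambda\otimes R$ exactly when they are homologous. Indeed, the two
evaluations $\Lambda\otimes R\to R$ agree on homology, and if
$z_1-z_0=Dw$ then $1\otimes z_0+D(t\otimes w)$ has ends $z_0,z_1$.
Thus (Q) says that $\alpha\mapsto\langle\lambda(A)m\zeta_a\rangle$ is a
bijection $\pi_p(M)\to H_p(R)$. By Lemma~\ref{lem:agree}, this map is
$\Xi$.
\end{proof}

We have now proved the theorem of Lupton and Smith, with the sign of
Remark~\ref{rem:sign}.

\begin{theorem}\label{thm:main}
Suppose $f\colon X\to Y$ is a based map of simply connected CW complexes
and $X$ is finite. The pairing \eqref{eq:explicit} induces Whitehead
products on $H_*(\Rel(\ad_{\cL_f}))$ and on
$H_*(\Der(\cL_X,\cL_Y;\cL_f))$. The maps $\Phi'$ and $\Psi'$ of
\eqref{eq:LS} are well-defined homomorphisms and preserve Whitehead
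products. In degrees $\geq2$ they induce isomorphisms of Whitehead
algebras
\begin{align*}
\pi_*(\map(X,Y;f))\otimes\Q&\cong H_*(\Rel(\ad_{\cL_f})),\\
\pi_*(\map_*(X,Y;f))\otimes\Q&\cong H_*(\Der(\cL_X,\cL_Y;\cL_f)).
\end{align*}
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:algebra}. By
Lemma~\ref{lem:agree}, $\Phi'$ and $\Psi'$ are the two cases of $\Xi$.
The remaining assertions are then Proposition~\ref{prop:mult} and
Lemma~\ref{lem:bijective}.
\end{proof}

\end{document}
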